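\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{sketch}{Proof sketch}

\newcommand{\A}{\mathsf{A}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\Dist}{\mathcal{D}}
\newcommand{\Al}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ok}{\mathsf{ok}}
\newcommand{\ko}{\mathsf{ko}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\Supp}{\mathsf{Supp}}
\newcommand{\Inf}{\mathsf{Inf}}
\newcommand{\last}{\mathsf{last}}
\newcommand{\Sec}{\mathsf{Sec}}
\newcommand{\rew}{\mathsf{rew}}
\newcommand{\coin}{\mathsf{coin}}
\newcommand{\NP}{\mathsf{NP}}
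\newcommand{\eps}{\varepsilon}

\title{Optimal strategies in concurrent games beyond reachability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider two-player concurrent stochastic games with finitely many states. A state is \emph{maximizable} if Player $\A$ has an optimal strategy from it. For reachability objectives, Bordais, Bouyer and Le Roux computed these states, built a positional strategy that is optimal from all of them, and identified the local interactions that make every state maximizable. They asked about more general objectives, and about the complexity of recognizing those interactions.

First, we characterize the maximizable states by a fixed point, for every bounded Borel prefix-independent payoff and arbitrary action sets. Among Muller payoffs, the monotone ones are exactly those for which Player $\A$ can always be optimal from all maximizable states while playing positionally on them. In finite games, maximizable states are computable for all $\omega$-regular objectives and for mean payoff. For parity objectives with given rational values, deciding maximizability is $\NP$-complete.

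Second, we show that recognizing the local interactions above is $\forall\R$-complete.
\end{abstract}

\section{Introduction}

\paragraph{Stochastic concurrent games.}
In a concurrent game, two players move a token on a finite set of states. At each state, Player $\A$ draws a row of a table and Player $\B$ independently draws a column. The selected cell gives the distribution of the next state. A strategy prescribes these draws from the sequence of states visited so far. It is \emph{positional} if it looks only at the current state. Player $\A$ maximizes the expectation of a payoff of the infinite sequence of states, and Player $\B$ minimizes it.

\begin{figure}[h]
\[
\begin{array}{c|ccc}
 & k & d & e\\ \hline
r & \bot & \coin & \coin\\
a & \coin & t & q\\
a' & \coin & \top & t'
\end{array}
\]
\caption{The table at state $q$. States $t,t'$ lead back to $q$, and $\top,\bot$ are sinks. The entry $\coin$ leads to each sink with probability $1/2$. Player $\A$ wins if $t$, $t'$ and $\bot$ are visited finitely often.}
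\label{fig:ex}
\end{figure}

\paragraph{Values and optimal strategies.}
The value of a state is the supremum of what Player $\A$ can guarantee from it. The state is \emph{maximizable} if the supremum is attained. In Figure~\ref{fig:ex}, a variant of an example from~\cite{BBLb}, the value of $q$ is $1/2$. Column $k$ gives the upper bound, and playing row $r$ with a small probability gives the lower bound.

No positional strategy is optimal there, yet $q$ is maximizable. At the $i$-th visit to $q$, Player $\A$ plays $a'$ with probability $2^{-i}$ and $a$ otherwise. Then $t'$ occurs finitely often. If she sees $t$, she knows that column $d$ was played, and this column gave her an expected gain of $2^{-i-1}$. She can spend the gain by switching to a $2^{-i-1}$-optimal strategy. We call $t$ an \emph{alarm}. We will see that alarms account for all optimal strategies.

\paragraph{Our setting.}
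Bordais, Bouyer and Le Roux~\cite{BBL} treat finite reachability games. Their Theorem~28 describes the maximizable states by a double fixed point. It also gives a positional strategy that is optimal from these states and $\eps$-optimal from the others. We keep their notion of strategy, but allow any bounded Borel prefix-independent payoff and any action sets. We prove the following.
\begin{enumerate}
\item The maximizable states form the greatest fixed point of an operator that asks only a qualitative question about an auxiliary \emph{alarm game} (Theorem~\ref{thm:fix}).
\item We find the exact range of the positional part of their theorem among Muller payoffs, that is, payoffs determined by the set of colors seen infinitely often. If the payoff is monotone in this set, one strategy is optimal from all maximizable states, positional on them, and $\eps$-optimal elsewhere. It can be taken positional everywhere whenever positional $\eps$-optimal strategies exist. For every non-monotone Muller payoff the statement fails (Theorem~\ref{thm:pos}).
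\item In finite games, maximizable states are computable for all $\omega$-regular objectives and for mean payoff. For parity objectives with given rational values, the problem is $\NP$-complete, and it is already hard for co-B\"uchi objectives (Theorem~\ref{thm:comp}).
\item Deciding whether a game form is \emph{reach-maximizable} is $\forall\R$-complete (Theorem~\ref{thm:rm}). This problem is shown decidable in~\cite{BBL}, where its complexity is left open.
\end{enumerate}

\paragraph{Related work.}
Kiefer, Mayr, Shirmohammadi and Totzke~\cite{KMST} extend the positional theorem for reachability to countably many actions for Player $\A$. Their strategies observe past actions, and they show that Player $\B$'s action set must then be kept finite. Proposition~\ref{prop:obs} carries our positional theorem over to their setting. Reachability games with arbitrary local interactions are also studied in Bordais's thesis~\cite{Bor}, so we claim no novelty for the reachability case of Corollary~\ref{cor:reach}.

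Beyond reachability, the closest results assume that optimal strategies exist from \emph{every} state. Positional optimal strategies then exist for limsup payoffs~\cite{FPS} and B\"uchi objectives~\cite{BBLb}, and Markov ones exist for mean payoff~\cite{FTV}. For co-B\"uchi objectives, infinite memory may be needed~\cite{BBLb}. The paper~\cite{BBLc} characterizes strategies that are optimal after every history, for prefix-independent objectives. The paper~\cite{BBLd} gives local conditions for positional optimality in parity games. Asadi, Brice and Henzinger~\cite{ABH} study strategies that strictly exceed the value, in subclasses of recursive games. To our knowledge, no earlier procedure decides whether a given state of a concurrent parity game is maximizable.

Several ideas below are borrowed. Splitting optimality into a local condition and a condition at infinity goes back to Dubins and Savage~\cite{DS}. Restricting Player $\A$ to locally optimal actions is the method of~\cite{FTV,FPS}, and spending a gain appears in examples of~\cite{BBL,BBLb,KMST}. Monotone Muller conditions were identified in turn-based games in~\cite{CAH04}. Section~\ref{sec:games} adapts arguments from~\cite{Cha,GK,Mar98}.

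\section{Preliminaries}

We write $\Dist(Z)$ for the set of countably supported distributions on $Z$. For $Z$ finite, $\mu\in\Dist(Z)$ and $u:Z\to\R$, we set $\mu\cdot u:=\sum_z\mu(z)u(z)$. For a sequence $\rho=\rho_1\rho_2\cdots$, the prefix of length $n$ is $\rho_{\le n}$, and $\Inf(\rho)$ is the set of elements that occur infinitely often. The last element of a finite sequence $h$ is $\last(h)$.

We often use that a bounded submartingale converges almost surely, and that the expectation of its limit is at least its initial value. The class $\exists\R$ consists of the problems that reduce in polynomial time to the existential theory of the reals. The class $\forall\R$ consists of their complements.

\section{Game forms}

\begin{definition}[Game form]
A \emph{game form} $\F$ consists of finite non-empty sets of rows, columns and outcomes, and a map $\varrho$ that assigns an outcome to each row and column. A real valuation $\alpha$ of the outcomes turns $\F$ into the matrix $\F^\alpha:=\alpha\circ\varrho$.
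\end{definition}

The value of a matrix $D$, in which the row player maximizes, is denoted $\val(D)$. We use \emph{strict complementarity}~\cite{GT}: the column player has an optimal strategy $\tau$ such that $(D\tau)(a)<\val(D)$ for every row $a$ that no optimal strategy of the row player uses.

\section{Concurrent stochastic games}\label{sec:games}

\begin{definition}[Concurrent game]
An \emph{arena} has a finite set $Q$ of states, non-empty action sets $A$ and $B$, and a transition function $p:Q\times A\times B\to\Dist(Q)$, extended bilinearly to mixed actions. It is \emph{finite} if $A$ and $B$ are finite. A \emph{game} is an arena with a Borel payoff $f:Q^\omega\to[0,1]$ that is \emph{prefix-independent}: $f(q\rho)=f(\rho)$ for all $q$ and $\rho$. An \emph{objective} is a set of plays, identified with its indicator function.
\end{definition}

\begin{definition}[Strategies, values, maximizable states]
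Strategies are maps $s:Q^+\to\Dist(A)$ and $s_\B:Q^+\to\Dist(B)$. From $q$, the strategy $s$ \emph{guarantees} $\inf_{s_\B}\E^q_{s,s_\B}[f]$. The \emph{value} $v(q)$ is the supremum of these guarantees. A strategy is \emph{$\eps$-optimal} from $q$ if it guarantees at least $v(q)-\eps$, and \emph{optimal} if this holds for $\eps=0$. We write $X$ for the set of \emph{maximizable} states, those from which an optimal strategy exists.
\end{definition}

Color the states by a finite set $C$, and let $g$ map non-empty subsets of $C$ to $[0,1]$. For $U\subseteq Q$, write $g(U)$ for the image of the set of colors of $U$. The \emph{Muller payoff} of $g$ is $f(\rho)=g(\Inf(\rho))$. It is \emph{monotone} if $F\subseteq F'$ implies $g(F)\le g(F')$. Examples are B\"uchi and generalized B\"uchi objectives, reachability and safety (with a sink as target), limsup payoffs, and Everett's recursive games~\cite{Eve}.

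A \emph{parity} objective asks that the largest integer color seen infinitely often be even. The \emph{mean payoff} of $\rew:Q\to[0,1]$ is $\liminf_n\frac1n\sum_{i\le n}\rew(\rho_i)$.

Our auxiliary games restrict Player $\A$ to non-convex sets of moves, so we need a more flexible model.

\begin{definition}[Control arena]
A \emph{control arena} has a finite set $Z$ of states and, at each state, a non-empty set of \emph{options}. An option is a non-empty subset of $\Dist(Z)$. A strategy $s$ picks an option $s(h)$ at $\last(h)$ for every history $h$. A \emph{response} to $s$ picks a distribution in $s(h)$ for every $h$, and the next state is drawn from it. Guarantees and values are defined as above.
\end{definition}

A concurrent arena is the control arena with options $\{p(q,x,y)\mid y\in\Dist(B)\}$, one for each $x\in\Dist(A)$. We write $w_s(h)$ for what the residual strategy of $s$ after $h$ guarantees from $\last(h)$. It never exceeds the value of $\last(h)$. The next four lemmas concern control arenas with a Borel prefix-independent payoff $f$ or objective $W$.

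\begin{lemma}[Proof~\ref{app:res}]\label{lem:res}
We have $w_s(h)=\inf_{\mu\in s(h)}\sum_z\mu(z)w_s(hz)$. Against every response, $w_s(\rho_{\le n})$ almost surely converges to a limit that is at most $f(\rho)$.
\end{lemma}

\begin{lemma}[After~\cite{Cha}; Proof~\ref{app:boost}]\label{lem:boost}
If every state has positive value for $W$, then Player $\A$ wins almost surely from every state.
\end{lemma}

\begin{lemma}[After~\cite{Mar98}; Proof~\ref{app:martin}]\label{lem:martin}
Let $u_0$ be larger than the value of $z$. There is a map $u$ from the histories starting at $z$ to $[0,1]$, with $u(z)\le u_0$, such that:
\begin{enumerate}
\item[(a)] every option at $\last(h)$ contains some $\mu$ with $\sum_{z'}\mu(z')u(hz')\le u(h)$;
\item[(b)] every play $\rho$ from $z$ satisfies $f(\rho)\le\limsup_n u(\rho_{\le n})$.
\end{enumerate}
\end{lemma}

Call $W$ \emph{submixing} if an interleaving of finitely many sequences is outside $W$ whenever the infinite ones among them are outside $W$. Parity objectives are submixing.

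\begin{lemma}[After~\cite{GK}; Proof~\ref{app:sel}]\label{lem:sel}
Let $W$ be submixing, and let every state have value $1$. Suppose that the set of options at $z$ is a union of finitely many non-empty families. Then the options at $z$ can be restricted to one of these families so that every state keeps value $1$.
\end{lemma}

\section{The crucial proposition}\label{sec:crucial}

We fix a game. The \emph{gain} of $x\in\Dist(A)$ against $b\in B$ at $q$ is
\[
\gamma_q(x,b):=p(q,x,b)\cdot v-v(q).
\]
The mixed action $x$ is \emph{locally optimal} if all its gains are non-negative. A column is \emph{tight} for $x$ if its gain is $0$.

\begin{definition}[Covered move]
A pair $(x,S)\in\Dist(A)\times 2^Q$ is a \emph{covered move} at $q$, with \emph{margin} $\kappa\in(0,1]$, if
\[
\gamma_q(x,b)\ \ge\ \kappa\cdot p(q,x,b)(S)\qquad\text{for all } b\in B.
\]
A step into $S$ after this move is an \emph{alarm}.
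\end{definition}

The gain thus pays for playing only $\kappa$-optimally after an alarm. When $B$ is finite, $(x,S)$ is covered if and only if $x$ is locally optimal and no tight column reaches $S$ with positive probability. The set $S$ may contain maximizable states, as it does in Figure~\ref{fig:ex}.

\begin{definition}[Alarm game]
For $Y\subseteq Q$, the control arena $\Al_Y$ has the states of $Y$ and two sinks $\ok$ and $\ko$. At $q\in Y$, Player $\A$ either \emph{resigns}, which leads to $\ko$, or plays a covered move $(x,S)$ with $S\supseteq Q\setminus Y$. The option of such a move consists of the distributions $p(q,x,y)$ for $y\in\Dist(B)$, with the mass of $S$ moved to $\ok$. The objective $W^*$ contains the plays that reach $\ok$, and the plays that stay in $Y$ and satisfy $f(\rho)\ge\liminf_n v(\rho_n)$.
\end{definition}

Set $v(\ok):=1$. If Player $\A$ never resigns, then $v(\rho_n)$ is a submartingale in $\Al_Y$, so it converges almost surely.

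\begin{proposition}[Proof~\ref{app:crucial}]\label{prop:crucial}
If Player $\A$ wins almost surely from $q$ in some $\Al_Y$, then $q\in X$. Conversely, if $X\subseteq Y$, then she wins almost surely in $\Al_Y$ from every state of $X$.
\end{proposition}

\begin{sketch}
A winning strategy becomes optimal if Player $\A$ switches to a $\kappa$-optimal strategy at the first alarm. Conversely, given an optimal strategy, declare as alarms the successors from which its residual strategy is no longer optimal.
\end{sketch}

\begin{definition}[Secure states]
Let $\Sec(Y)$ be the set of states of $Y$ that have positive value in $\Al_Y$. Set $Y_0:=Q$ and $Y_{i+1}:=\Sec(Y_i)$.
\end{definition}

The sets $Q\setminus Y_i$ play the role of the sets of bad states of~\cite{BBL}. The inner fixed point of that paper is replaced by a positivity test.

\begin{theorem}[Proof~\ref{app:fix}]\label{thm:fix}
For arbitrary action sets and every Borel prefix-independent payoff $f:Q^\omega\to[0,1]$, we have $X=Y_{|Q|}$. Moreover, $X$ is the greatest set $Y$ such that $\Sec(Y)=Y$.
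\end{theorem}

\section{Strategies that are positional on maximizable states}\label{sec:pos}

Fix $Y\subseteq Q$. A mixed action $x$ is \emph{safe} at $q\in Y$ if $(x,Q\setminus Y)$ is covered. Given safe actions $(x_q)_{q\in Y}$ and a strategy $s$, the \emph{glued strategy} plays $x_q$ at each $q\in Y$. Outside $Y$, it applies $s$ to the longest suffix of the history that avoids $Y$. It is positional if $s$ is.

\begin{lemma}[Proof~\ref{app:glue}]\label{lem:glue}
Suppose that the moves $(x_q,Q\setminus Y)$ have margin $\kappa$ and win almost surely in $\Al_Y$ from every state of $Y$. Let $\eps<\kappa$, and let $s$ be $\eps$-optimal from every state. Then the glued strategy is optimal from $Y$ and $\eps$-optimal from $Q\setminus Y$.
\end{lemma}

To find such moves, we look at the sets in which Player $\B$ can almost confine the play.

\begin{definition}[Trap]
A \emph{trap} is a non-empty set $U\subseteq Y$ on which $v$ takes a single value $v(U)$, and such that $\inf_b p(q,x,b)(Q\setminus U)=0$ for every $q\in U$ and every safe $x$ at $q$.
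\end{definition}

\begin{lemma}[Proof~\ref{app:trap}]\label{lem:trap}
Let $f$ be the Muller payoff of $g$. Suppose that every state of $Y$ has a safe action, and that $g(U)\ge v(U)$ for every trap $U$. Then there are safe actions $(x_q)_{q\in Y}$ that win almost surely in $\Al_Y$ from every state of $Y$.
\end{lemma}

\begin{theorem}[Proof~\ref{app:pos}]\label{thm:pos}
Consider the Muller payoff of $g$.
\begin{enumerate}
\item Suppose that it is monotone. In every game with this payoff, with arbitrary action sets, there are mixed actions $(x_q)_{q\in X}$ and $\kappa>0$ with the following property. For every $\eps<\kappa$ and every $s$ that is $\eps$-optimal from all states, the glued strategy is optimal from all maximizable states and $\eps$-optimal from the others.
\item Suppose that it is not monotone. Then some finite game with this payoff has only maximizable states, and has a state from which no positional strategy is optimal.
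\end{enumerate}
\end{theorem}

\begin{sketch}
For $Y=X$, Player $\B$ can keep an almost-surely winning strategy inside a trap $U$, without alarm, with positive probability. Monotonicity then gives $g(U)\ge v(U)$, and the two lemmas apply. A non-monotone $g$ simulates Figure~\ref{fig:ex}.
\end{sketch}

Memory outside $X$ cannot be avoided in general, since $\eps$-optimal strategies in B\"uchi games may need it~\cite{AM}. By item~1, this is the only obstacle.

\begin{corollary}[Proof~\ref{app:reach}]\label{cor:reach}
Suppose that the payoff is a monotone Muller payoff and that positional $\eps$-optimal strategies exist for all $\eps>0$. Then, for all $\eps>0$, some positional strategy is optimal from $X$ and $\eps$-optimal elsewhere. This applies to finite recursive games, and to reachability games with arbitrary action sets.
\end{corollary}

\paragraph{Observing actions.}
Call a strategy \emph{observing} if it may also depend on the past actions of both players.

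\begin{proposition}[Proof~\ref{app:obs}]\label{prop:obs}
Allowing observing strategies for both players changes neither the values nor the guarantees of Player $\A$'s non-observing strategies. If $B$ is finite and the payoff is a monotone Muller payoff, it does not change $X$ either.
\end{proposition}

\section{Computing maximizable states}\label{sec:comp}

Arenas are now finite, with rational probabilities. The locally optimal actions at $q$ form a polytope $O_q$. Covered moves do not form a closed set, so we replace them by finite data.

\begin{definition}[Certificate]
A \emph{certificate} consists of a set $Y\subseteq Q$ and, for each $q\in Y$:
\begin{itemize}
\item a covered move $(x_q,S_q)$ with $S_q\supseteq Q\setminus Y$, where $x_q$ is an average of at most $|A|+|B|$ vertices of $O_q$;
\item a non-empty set $V_q$ of at most $|A|$ vertices $y$ of $O_q$ such that $\Supp(y)\subseteq\Supp(x_q)$ and every column tight for $x_q$ is tight for $y$.
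\end{itemize}
Its \emph{reduced arena} is the finite concurrent arena on $Y\cup\{\ok\}$ in which Player $\A$'s actions at $q$ are the elements of $V_q$, and steps from $q$ into $S_q$ are redirected to $\ok$.
\end{definition}

\begin{lemma}[Proof~\ref{app:cert}]\label{lem:cert}
\leavevmode
\begin{enumerate}
\item If all states of the reduced arena of a certificate have positive value for $W^*$, then $Y\subseteq X$.
\item Let $W$ be a submixing objective that Player $\A$ wins almost surely in $\Al_X$ from every state of $X\cup\{\ok\}$, without resigning. Then some certificate with $Y=X$ has a reduced arena in which all states have value $1$ for $W$.
\end{enumerate}
\end{lemma}

We use the decidability of the first-order theory of the reals, and three facts about finite concurrent games.
\begin{itemize}
\item[(F1)] The value vector of a parity game is a nested least and greatest fixed point of the one-step value operator~\cite{AM}. It is therefore first-order definable from the transition probabilities.
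\item[(F2)] Deciding whether a state of a parity game has value $1$ is in $\NP\cap\mathsf{coNP}$~\cite{CAH11}.
\item[(F3)] The games with liminf-average and limsup-average payoff have the same value. It is the limit of the $n$-stage values and of the discounted values~\cite{MN}, and so it is first-order definable. The strategies of~\cite{MN} use only past states and rewards, so they are strategies in our sense.
\end{itemize}

\begin{theorem}[Proofs~\ref{app:upper} and~\ref{app:hard}]\label{thm:comp}
\leavevmode
\begin{enumerate}
\item The set of maximizable states is computable for $\omega$-regular objectives, and for mean payoff with rational rewards.
\item Given a parity game, its value vector (assumed rational) and a state $q$, deciding whether $q$ is maximizable is $\NP$-complete. It is $\NP$-hard already for co-B\"uchi games with values in $\{0,1/2,1\}$.
\end{enumerate}
\end{theorem}

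\begin{sketch}
The upper bounds search for a certificate. For hardness, we take one copy of the rows $a,a'$ of Figure~\ref{fig:ex} for each literal of a formula. Securing an alarm for one literal destroys the alarm of its negation, so choosing alarms amounts to choosing a truth assignment.
\end{sketch}

Item~1 also holds for observing strategies, since the last pair of actions can be recorded in the state.

\section{Recognizing reach-maximizable game forms}\label{sec:rm}

Let $E$ be a set of outcomes of a game form $\F$, and let $\alpha$ give values in $[0,1]$ to the other outcomes. Write $\alpha[y]$ for the extension of $\alpha$ that equals $y$ on $E$. Let $v_\alpha$ be the least fixed point in $[0,1]$ of $y\mapsto\val(\F^{\alpha[y]})$.

\begin{definition}[Reach-maximizable game form~\cite{BBL}]
The game form $\F$ is \emph{reach-maximizable} (RM) if the following holds for all $E$ and $\alpha$ with $v_\alpha>0$. Some optimal strategy $\sigma$ of the row player in $\F^{\alpha[v_\alpha]}$ satisfies $\varrho(\Supp(\sigma),b)\not\subseteq E$ for every column $b$ that is a best response to $\sigma$.
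\end{definition}

By~\cite{BBL}, all states of all reachability games built from a set of game forms are maximizable exactly when these game forms are RM. We first describe the failure of this property without a fixed point. Given $E$, $\alpha$ and $u\in(0,1]$, let $D:=\F^{\alpha[u]}-u$. Let $N(a,b)$ be $0$ if $\varrho(a,b)\in E$, and $1$ otherwise. Note that $D$ vanishes wherever $N$ does.

\begin{lemma}[Proof~\ref{app:wit}]\label{lem:wit}
The game form $\F$ is not RM if and only if some $E$, $\alpha$ and $u\in(0,1]$ satisfy both conditions below.
\begin{itemize}
\item[(W1)] For every non-empty set $C$ of columns, some mixed row $\sigma$ has $\sigma D\ge0$ on $C$ and $(\sigma N)(b)>0$ for some $b\in C$.
\item[(W2)] There are a mixed column $\tau$ and a column $b_0$ such that $(D\tau)(a)\le0$ for all rows $a$, with strict inequality whenever $N(a,b_0)=1$.
\end{itemize}
Moreover, (W1) implies $\val(D)\ge0$, and (W1) is equivalent to an existential formula of polynomial size.
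\end{lemma}

\begin{theorem}[Proof~\ref{app:rm}]\label{thm:rm}
Deciding whether a game form is RM is $\forall\R$-complete. So is deciding whether it is RM for both players, that is, whether both it and its transpose are RM.
\end{theorem}

\begin{sketch}
We build a game form from Latin squares, in which every block but one contains every outcome. Only the exceptional block can witness a failure. Condition (W2) then becomes a system of strict bilinear inequalities in $\tau$ and the valuation.
\end{sketch}

In particular, unless $\exists\R=\NP$, the failure of RM has no witnesses of polynomial size that can be checked in polynomial time.

\section{Future work}

Three questions remain. Theorem~\ref{thm:comp} gives the exact complexity for parity objectives only when the values are given; without them, we have shown decidability and $\NP$-hardness. The hardness proof uses that strategies see only states, and we do not know whether it has an analogue for observing strategies. Finally, Theorem~\ref{thm:pos} is a dichotomy among Muller payoffs, and it would be interesting to extend it to all prefix-independent payoffs.

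\appendix

\section{Complements on Section~\ref{sec:games}}

\subsection{Proof of Lemma~\ref{lem:res}}\label{app:res}
A response after $h$ consists of some $\mu\in s(h)$ and of independently chosen responses after each $hz$. With prefix-independence, this gives the equation. Hence $w_s(\rho_{\le n})$ is a bounded submartingale, and it converges almost surely. It is at most $\E[f\mid\rho_{\le n}]$, which tends to $f$ almost surely by L\'evy's zero-one law. \qed

\subsection{Proof of Lemma~\ref{lem:boost}}\label{app:boost}
Choose $s$ and $\delta>0$ with $w_s(z)\ge2\delta$ for all states $z$. Player $\A$ plays in phases. In each phase she applies $s$ to the history $h$ of that phase. As soon as $w_s(h)<\delta$, she starts a new phase from the current state.

Within a phase, $w_s$ is a submartingale in $[0,1]$ that starts at $2\delta$ or more. So, conditionally on the past, the phase never ends with probability at least $\delta$. Almost surely there is a last phase. In it $w_s\ge\delta$ forever, so by Lemma~\ref{lem:res} the indicator of $W$ is almost surely at least $\delta$, hence equal to $1$. \qed

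\subsection{Proof of Lemma~\ref{lem:martin}}\label{app:martin}
This is Martin's argument~\cite{Mar98}, written for control arenas. If $u_0\ge1$, take $u\equiv1$. Otherwise choose $\eta>0$ such that $u_1:=u_0-2\eta$ still exceeds the value of $z$.

Consider the following game of perfect information. A position is a history $h$ with a \emph{promise} $\pi\in(0,1]$, initially $(z,u_1)$. Player~I picks $\varphi:Z\to[0,1]$ such that some option $K$ at $\last(h)$ has $\mu\cdot\varphi\ge\pi$ for all $\mu\in K$. The move $\varphi\equiv1$ is always legal. Player~II picks $z'$ with $\varphi(z')>0$, and the next position is $(hz',\varphi(z'))$. Player~I wins if $f(\rho)$ is at least the limsup of the promises. This is a Borel game, so it is determined~\cite{Mar85}.

Suppose that Player~I wins. Player $\A$ can then play the corresponding options $K$. If a state with $\varphi(z')=0$ is drawn, the promise stays $0$ forever and she plays arbitrarily. The promises form a submartingale whose limit is at most $f$. So she guarantees $u_1$, which is impossible. Hence Player~II has a winning strategy $\theta$.

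We define \emph{live} histories $h$ by induction. Each comes with a run consistent with $\theta$ that ends in a position $(h,\pi(h))$. The history $z$ is live, with $\pi(z)=u_1$. Let $h$ be live, of length $n$. Let $\psi(z')$ be the infimum of $\varphi(z')$ over the legal moves $\varphi$ that $\theta$ answers by $z'$, with $\inf\emptyset=1$.

Every option $K$ satisfies $\inf_{\mu\in K}\mu\cdot\psi\le\pi(h)$. Indeed, otherwise $\varphi:=\max(\psi-\delta,0)$ is legal for a small $\delta>0$. The answer $z'$ of $\theta$ then has $0<\varphi(z')<\psi(z')$, against the definition of $\psi$.

If $\psi(z')<1$, declare $hz'$ live. Extend the run by a move $\varphi$ that is answered by $z'$ and has $\varphi(z')\le\psi(z')+\eta2^{-n}$. On histories that are not live, set $\pi:=1$. For a live $h$, every option then contains some $\mu$ with
\[
\sum_{z'}\mu(z')\pi(hz')\le\pi(h)+2\eta2^{-n}.
\]
Set $u(h):=\min(1,\pi(h)+4\eta2^{-|h|})$. Then $u(z)\le u_0$. Property~(a) is trivial if $u(h)=1$, and follows from the last inequality otherwise. If all prefixes of $\rho$ are live, (b) holds because $\theta$ is winning. If not, $u$ is eventually $1$ along $\rho$. \qed

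\subsection{Proof of Lemma~\ref{lem:sel}}\label{app:sel}
Let $H_1,\dots,H_k$ be the arenas obtained by keeping one family at $z$. Suppose that $z$ has value less than $1$ in each of them. Lemma~\ref{lem:martin} gives maps $u_i$ with $u_i(z)<1$. Put $m_i:=1-u_i$.

Fix a strategy $s$ from $z$ in the full arena. Each visit to $z$ starts an excursion, which we label by a family containing the option chosen by $s$. We maintain histories $h^1,\dots,h^k$, initially all equal to $z$. During an excursion labeled $i$, each new state is appended to $h^i$. Thus $h^i$ is a history of $H_i$. It ends in the current state while $i$ is active, and in $z$ otherwise.

Player $\B$ answers each option with the distribution given by property~(a) for the active $h^i$. Only one factor of $\prod_i m_i(h^i)$ changes at each step, so this product is a submartingale in $[0,1]$. Its limit is positive with probability at least $\prod_i m_i(z)$. In that event, $\limsup u_i(h^i)<1$ for all $i$. By property~(b), every $h^i$ that grows forever yields a play outside $W$. As $W$ is submixing, the actual play is outside $W$. The bound does not depend on $s$, which contradicts the value $1$ of $z$.

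So $z$ has value $1$ in some $H_i$. From any other state, Player $\A$ follows an $\eps$-optimal strategy of the full arena until she reaches $z$, and then an $\eps$-optimal strategy of $H_i$. She loses with probability at most $2\eps$. \qed

\section{Complements on Section~\ref{sec:crucial}}

\subsection{Proof of Proposition~\ref{prop:crucial}}\label{app:crucial}
Let $s^*$ win almost surely from $q$ in $\Al_Y$. It never resigns at a history that can occur with positive probability. In the original game, Player $\A$ plays the mixed actions of $s^*$ until the first alarm. If the alarm occurs at $q'$ after a move with margin $\kappa$, she switches to a strategy that guarantees $v(q')-\kappa$ from $q'$.

Fix a strategy of Player $\B$. Let $M_n:=v(\rho_n)$ before the alarm, and $M_n:=v(q')-\kappa$ from the alarm on. Since the moves are covered, $(M_n)$ is a bounded submartingale. Let $M$ be its limit. On plays without alarm, $f\ge M$ almost surely because $s^*$ wins. Given a history that ends with the first alarm, the conditional expectation of $f$ is at least $M$. Hence $\E[f]\ge\E[M]\ge v(q)$, and $q\in X$.

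Conversely, let $X\subseteq Y$ and let $s$ be optimal from $q$. Consider a history $h$ that ends in $q'$ and has $w_s(h)=v(q')$. Set
\[
S_h:=\{q''\mid w_s(hq'')<v(q'')\}.
\]
This set contains $Q\setminus X$, hence $Q\setminus Y$. Let $\kappa$ be the least gap $v(q'')-w_s(hq'')$ over $S_h$, or $1$ if $S_h$ is empty. By Lemma~\ref{lem:res}, for all $b$,
\[
v(q')=w_s(h)\le p(q',s(h),b)\cdot v-\kappa\cdot p(q',s(h),b)(S_h).
\]
So $(s(h),S_h)$ is covered. Player $\A$ plays these moves in $\Al_Y$. As long as no alarm occurs, the equality $w_s(\rho_{\le n})=v(\rho_n)$ is preserved, so her next move is defined. On plays without alarm, Lemma~\ref{lem:res} gives $f\ge\lim_n v(\rho_n)$ almost surely. \qed

\subsection{Proof of Theorem~\ref{thm:fix}}\label{app:fix}
By Proposition~\ref{prop:crucial}, $X\subseteq Y$ implies $X\subseteq\Sec(Y)$. So $X\subseteq Y_i$ for all $i$. The sequence decreases, so $\Sec(Y_{|Q|})=Y_{|Q|}$. It remains to show that $\Sec(Y)=Y$ implies $Y\subseteq X$.

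In that case, every state of $Y$ has an option other than resigning. Replacing resignations by such options cannot lower the probability of winning. We may therefore delete resignation and the state $\ko$. All remaining states have positive value, so Player $\A$ wins almost surely by Lemma~\ref{lem:boost}. Proposition~\ref{prop:crucial} gives $Y\subseteq X$. \qed

\section{Complements on Section~\ref{sec:pos}}

\subsection{Proof of Lemma~\ref{lem:glue}}\label{app:glue}
Fix a strategy of Player $\B$. Set $M_n:=v(\rho_n)$ if $\rho_n\in Y$. Otherwise set $M_n:=w_s(h_n)$, where $h_n$ is the longest suffix of $\rho_{\le n}$ that avoids $Y$.

If $\rho_n\notin Y$, then $\E[M_{n+1}\mid\rho_{\le n}]\ge M_n$, by Lemma~\ref{lem:res} and because $w_s(h_nq')\le v(q')$. If $\rho_n\in Y$, then $M_{n+1}=v(\rho_{n+1})$ when $\rho_{n+1}\in Y$, and $M_{n+1}\ge v(\rho_{n+1})-\eps$ otherwise. As the move is covered,
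\[
\E[M_{n+1}\mid\rho_{\le n}]\ \ge\ M_n+(\kappa-\eps)\,\mathbb{P}(\rho_{n+1}\notin Y\mid\rho_{\le n}).
\]
Thus $(M_n)$ is a submartingale in $[0,1]$, and the expected number of exits from $Y$ is at most $1/(\kappa-\eps)$. Almost surely, the play eventually stays in $Y$ or eventually stays outside $Y$.

In the first case, $f\ge\lim M_n$ almost surely because the moves win in $\Al_Y$. In the second case, the same inequality follows from Lemma~\ref{lem:res} applied to $s$. Hence $\E[f]\ge M_1$. Finally, $M_1=v(\rho_1)$ on $Y$, and $M_1\ge v(\rho_1)-\eps$ elsewhere. \qed

\subsection{Proof of Lemma~\ref{lem:trap}}\label{app:trap}
Let $q\in Y$. For each $U\subseteq Y$, pick a safe action $x$ at $q$ with $\inf_b p(q,x,b)(Q\setminus U)>0$ if there is one. Let $x_q$ be the average of these finitely many actions and of one arbitrary safe action. Then $x_q$ is safe, and it satisfies the same strict inequality for each of these sets $U$.

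Fix a response, and consider the plays without alarm. Almost surely $v(\rho_n)$ converges, so $v$ is constant on $U:=\Inf(\rho)$. Suppose that $U$ is not a trap. Then, at each visit to some $q\in U$, the play leaves $U$ with probability bounded away from $0$. There are finitely many pairs $(q,U)$, and for each of them the probability of visiting $q$ infinitely often while leaving $U$ finitely often is $0$. So $U$ is almost surely a trap, and $f(\rho)=g(U)\ge v(U)=\lim_n v(\rho_n)$. \qed

\subsection{Proof of Theorem~\ref{thm:pos}}\label{app:pos}
\emph{Item 1.} By Lemmas~\ref{lem:glue} and~\ref{lem:trap}, it suffices to check the hypotheses of Lemma~\ref{lem:trap} for $Y=X$. Take a strategy that wins almost surely in $\Al_X$ (Proposition~\ref{prop:crucial}). Its moves $(x,S)$ have $S\supseteq Q\setminus X$, so their mixed actions are safe. In particular, every state of $X$ has a safe action.

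Let $U$ be a trap, and start in $U$. Consider a move $(x,S)$ with margin $\kappa$ at $q\in U$. Since $v$ is constant on $U$, for every $b$ we have
\[
\kappa\cdot p(q,x,b)(S)\le\gamma_q(x,b)\le p(q,x,b)(Q\setminus U).
\]
So, at step $n\ge1$, Player $\B$ can choose $b$ such that the probability of an alarm or of an exit from $U$ is at most $2^{-n-1}$. With probability at least $1/2$, the play stays in $U$ without alarm. Some such play is winning, so $v(U)\le f(\rho)=g(\Inf(\rho))\le g(U)$.

\emph{Item 2.} We first analyze Figure~\ref{fig:ex}. Column $k$ shows that $v(q)\le1/2$. Suppose that Player $\A$ always plays $r$ with probability $\eps$ and $a$ otherwise. Then a sink is reached almost surely, and it is $\top$ with probability at least $(1-\eps)/2$. So $q,t,t'$ have value $1/2$.

The move that plays $a'$ with probability $2^{-i}$ and $a$ otherwise, with $S=\{t\}$, is covered: only $d$ reaches $t$, and $d$ is not tight. Playing it at the $i$-th visit to $q$ wins almost surely in $\Al_Q$, because $t'$ occurs finitely often and reaching either sink is winning there. Hence all states are maximizable.

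A positional strategy that is optimal from $q$ cannot use $r$, because of column $k$. If it uses $a'$, it loses almost surely against constant $e$. Otherwise it plays only $a$, and it loses against constant $d$.

Now let $F\subseteq F'$ with $g(F)>g(F')$. Replace $q$ by a deterministic path whose set of colors is $F$ and whose last state carries the table. Replace $t$ and $t'$ by deterministic paths with color set $F'$. Replace $\top$ and $\bot$ by cycles with color sets $F$ and $F'$ respectively. Winning plays now get $g(F)$ and losing plays get $g(F')$, so the analysis carries over. \qed

\subsection{Proof of Corollary~\ref{cor:reach}}\label{app:reach}
The first claim follows from Theorem~\ref{thm:pos}. Finite recursive games have positional $\eps$-optimal strategies by~\cite{Eve}. We recall the discounting argument for reachability of a sink $\top$ with arbitrary action sets.

Let $\Delta(u)(q):=\sup_x\inf_b p(q,x,b)\cdot u$. This operator is monotone and $1$-Lipschitz. For $\lambda\in(0,1)$, let $u_\lambda$ be the unique solution of $u(\top)=1$ and $u(q)=(1-\lambda)\Delta(u)(q)$ for $q\ne\top$. As $\lambda$ decreases to $0$, $u_\lambda$ increases to a fixed point $u_*$ of $\Delta$. Player $\B$ can keep $u_*(\rho_n)$ a supermartingale up to errors of arbitrarily small sum, so $v\le u_*$. Fix $\lambda$ with $u_\lambda\ge v-\eps$.

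On $R:=\{q\ne\top\mid u_\lambda(q)>0\}$, we have $\Delta(u_\lambda)>u_\lambda$. For $q\in R$, choose $x_q$ with $\inf_b p(q,x_q,b)\cdot u_\lambda>u_\lambda(q)$. Under this positional strategy, $u_\lambda(\rho_n)$ is a submartingale whose drift on $R$ is bounded away from $0$. So $R$ is almost surely visited finitely often, and the limit is the indicator of reaching $\top$. The strategy therefore guarantees $u_\lambda$. \qed

\subsection{Proof of Proposition~\ref{prop:obs}}\label{app:obs}
Against a non-observing strategy of Player $\A$, replace Player $\B$'s mixed action by its conditional expectation given the sequence of states. This does not change the law of the states, so guarantees are unchanged. Against an observing strategy of Player $\A$, Player $\B$ answers her current mixed action as in Lemma~\ref{lem:martin}(a). Then $u(\rho_{\le n})$ is a supermartingale, and (b) gives $\E[f]\le u_0$. So values are unchanged.

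Now let $B$ be finite and $g$ monotone. Let $Y\supseteq X$ be the set of states with an optimal observing strategy. Consider such a strategy from $q$, with first mixed action $x$. For each column $b$, the expected guarantee of the residual strategies is at least $v(q)$, and at most $p(q,x,b)\cdot v$. So $x$ is locally optimal. Moreover, if $b$ is tight, every residual strategy that occurs with positive probability against $b$ is optimal. Tight columns thus lead only to $Y$. Since $B$ is finite, $x$ is safe.

Let $U$ be a trap for $Y$, and start an optimal observing strategy in $U$. As $B$ is finite, some column keeps the play in $U$ surely. This column is tight, so the residual strategy is again optimal. Repeating this, Player $\B$ keeps the play in $U$ forever, and $v(U)\le\E[f]\le g(U)$. Lemma~\ref{lem:trap} and Proposition~\ref{prop:crucial} give $Y\subseteq X$. \qed

\section{Complements on Section~\ref{sec:comp}}

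\subsection{Proof of Lemma~\ref{lem:cert}}\label{app:cert}
\emph{Item 1.} Take a strategy that guarantees $\delta>0$ from a given state of the reduced arena. At step $n\ge1$ it plays some $y$ in the convex hull of $V_q$. Replace $y$ by
\[
(1-\delta2^{-n-1})\,y+\delta2^{-n-1}x_q .
\]
This action is locally optimal, and it has the same support and the same tight columns as $x_q$. Together with $S_q$, it is therefore a covered move. Against any strategy of Player $\B$, the law of the play changes by at most $\delta/2$ in total variation. So the state has positive value in $\Al_Y$. Hence $\Sec(Y)=Y$, and Theorem~\ref{thm:fix} applies.

\emph{Item 2.} Fix $q\in X$ and $S\supseteq Q\setminus X$ such that $N_S:=\{x\mid(x,S)\text{ is covered at }q\}$ is non-empty. This set is convex. By averaging, some $x^S\in N_S$ has a support that contains all supports in $N_S$, and its tight columns are tight for all of $N_S$. Let
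\[
P_S:=\{y\in O_q\mid \Supp(y)\subseteq\Supp(x^S)\text{ and every column tight for }x^S\text{ is tight for }y\}.
\]
This is a face of $O_q$ that contains $N_S$.

For each row in $\Supp(x^S)$, choose a vertex of $P_S$ that uses it. For each column that is not tight for $x^S$, choose a vertex of $P_S$ for which it is not tight. The average of these vertices has the same support and tight columns as $x^S$. So it lies in $N_S$, and we may take it as $x^S$.

By Carath\'eodory's theorem, each $x\in N_S$ lies in the convex hull of a set $V$ of at most $|A|$ vertices of $P_S$. Delete resignation and $\ko$ from $\Al_X$. The options at $q$ then form finitely many non-empty families, indexed by pairs $(S,V)$. Apply Lemma~\ref{lem:sel} at each state in turn, keeping one pair $(S_q,V_q)$. Allowing the whole convex hull of $V_q$ can only help Player $\A$, and it yields the reduced arena of the certificate with $x_q:=x^{S_q}$. \qed

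\subsection{Proof of Theorem~\ref{thm:comp}: upper bounds}\label{app:upper}
\emph{Parity.} Give $\ok$ and all states of value $0$ a new even color, larger than all others. On plays that avoid $\ko$, the resulting parity objective coincides with $W^*$. By Proposition~\ref{prop:crucial} and Lemma~\ref{lem:cert}, $q\in X$ if and only if some certificate with $q\in Y$ has a reduced parity game in which all states have value $1$.

By (F1), $v$ is a computable vector of algebraic numbers. We can therefore enumerate the finitely many certificates, and test each of them using (F1) again. If $v$ is rational and given, the vertices of $O_q$ have polynomial bit size. A certificate can then be guessed and checked in polynomial time, and (F2) gives membership in $\NP$.

For an $\omega$-regular objective, take the product of the arena with a deterministic parity automaton. Histories, and hence strategies, are in bijection with those of the original arena.

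\emph{Mean payoff.} Set $\hat r:=\rew-v$ on $Q$, and $\hat r(\ok):=0$. We claim that $q\in X$ if and only if some certificate with $q\in Y$ has a reduced arena in which all states have non-negative mean-payoff value for $\hat r$. By (F3), this condition is decidable.

Let $W$ be the set of plays whose limsup average of $\hat r$ is non-negative. It is submixing. Indeed, along a sequence outside $W$, the partial sums are at most $c-\delta n$ for some $c$ and $\delta>0$, and a bound of this form survives interleaving. In $\Al_X$ without resignation, $v(\rho_n)$ converges almost surely, so almost every play of $W^*$ is in $W$. Lemma~\ref{lem:cert} gives a certificate with $Y=X$ and value $1$ for $W$ everywhere. By (F3), its mean-payoff values are non-negative.

Conversely, consider a certificate with non-negative values. By (F3), the $n$-stage average values are at least $-\eps_n$, where $\eps_n\to0$. Player $\A$ plays in blocks. Block $n$ has length $n$, and in it she follows an optimal $n$-stage strategy obtained by backward induction. The sum $T_n$ of $\hat r$ over this block satisfies $|T_n|\le n$, and its conditional expectation $e_n$ given the earlier blocks is at least $-n\eps_n$.

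The martingale $\sum_n(T_n-e_n)/n^2$ is bounded in $L^2$, so it converges almost surely. By Kronecker's lemma, $\sum_{i\le n}(T_i-e_i)=o(n^2)$. The first $n$ blocks have total length $n(n+1)/2$, so the liminf average of $\hat r$ is almost surely non-negative. All actions of the reduced arena are locally optimal, so $v(\rho_n)$ converges almost surely. Hence $W^*$ holds almost surely, and Lemma~\ref{lem:cert} gives $Y\subseteq X$. \qed

\subsection{Proof of Theorem~\ref{thm:comp}: hardness}\label{app:hard}
Take a 3-CNF formula with $n$ variables and clauses $C_j$. The states are $q$, the sinks $\top$ and $\bot$, a state $t_0$, and a state $t_\ell$ for each literal $\ell$. All $t$-states lead to $q$. Player $\A$ wins if $\bot$ and the $t$-states are visited finitely often. The table at $q$ is as follows, where $\ell$ and $\ell'$ range over literals.
\[
\begin{array}{c|c|c|c|c}
 & k & c_j & d_{\ell'} & e_{\ell'}\\ \hline
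r & \bot & \coin & \coin & \coin\\
a_\ell & \coin & \coin\text{ if }\ell\in C_j,\text{ else }t_0 & t_\ell\text{ if }\ell'=\ell,\text{ else }q & q\\
a'_\ell & \coin & t_0 & \top\text{ if }\ell'=\ell,\text{ else }q & t_{\neg\ell}\text{ if }\ell'=\ell,\text{ else }q
\end{array}
\]
As in Appendix~\ref{app:pos}, $q$ and the $t$-states have value $1/2$. A mixed action $x$ is locally optimal if and only if $x(r)=0$. In that case, its only non-tight columns are the $d_\ell$ with $x(a'_\ell)>0$. In $\Al_Q$, a play without resignation is lost exactly when it visits $t$-states infinitely often. By Proposition~\ref{prop:crucial}, it suffices to show that Player $\A$ wins $\Al_Q$ almost surely from $q$ if and only if the formula is satisfiable.

\emph{Satisfiable formulas.} Let $\Lambda$ be the set of true literals of a satisfying assignment. At the $i$-th visit to $q$, Player $\A$ spreads probability $1-2^{-i}$ uniformly on the rows $a_\ell$ with $\ell\in\Lambda$. She spreads probability $2^{-i}$ uniformly on the rows $a'_\ell$ with $\ell\in\Lambda$. She takes $S:=\{t_\ell\mid\ell\in\Lambda\}$. For $\ell\in\Lambda$, the state $t_\ell$ is reached only through $d_\ell$, which is not tight. So the move is covered.

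The states $t_{\neg\ell}$ with $\ell\in\Lambda$ are reached with probability at most $2^{-i}$ at visit $i$, hence finitely often. The state $t_0$ is reached only through the columns $c_j$. Each use of such a column leads to a sink with probability at least $1/(2n)$. So $t_0$ also occurs finitely often, and Player $\A$ wins almost surely.

\emph{Unsatisfiable formulas.} Fix a covered move $(x,S)$ at $q$. Call a step a \emph{success} if it leads to a $t$-state outside $S$, and a \emph{failure} if it leads to $S\cup\{\top,\bot\}$. Let $0<\delta\le1/4$ and $\theta:=\delta/6$. We show that some column has success probability at least $\delta\theta$, and failure probability at most $\delta$ times its success probability. Recall that tight columns never reach $S$.
\begin{itemize}
\item Suppose that some clause $C_j$ has $x(a_\ell)<\theta$ for all its literals. The tight column $c_j$ fails with probability less than $\delta/2$, and succeeds otherwise.
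\item Suppose that $x(a'_\ell)\ge\delta\theta$ for some $\ell$. The tight column $e_\ell$ succeeds with probability at least $\delta\theta$, and never fails.
\item Otherwise, the literals with $x(a_\ell)\ge\theta$ meet every clause. As the formula is unsatisfiable, they include a pair $\ell,\neg\ell$. If $x(a'_\ell)=0$, then $d_\ell$ is tight, succeeds with probability at least $\theta$, and never fails. If $x(a'_\ell)>0$, the tight column $e_\ell$ reaches both $q$ and $t_{\neg\ell}$, so neither is in $S$. Then $d_{\neg\ell}$ succeeds with probability at least $\theta$, and fails with probability $x(a'_{\neg\ell})<\delta\theta$.
\end{itemize}
After $i\ge0$ successes, Player $\B$ uses these columns with $\delta=2^{-i-2}$. Unless Player $\A$ resigns, another success or a failure occurs almost surely, and the failure comes first with probability at most $\delta$. No alarm can occur on the step from a $t$-state to $q$, since its gain is $0$. So, with probability at least $1/2$, Player $\A$ resigns or there are infinitely many successes. In both cases she loses. \qed

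\section{Complements on Section~\ref{sec:rm}}

\subsection{Proof of Lemma~\ref{lem:wit}}\label{app:wit}
We first show that (W1) is equivalent to each of the following conditions. The chain in (W1$'$) is a weighted form of the limit-escape construction of~\cite{AHK}.
\begin{itemize}
\item[(W1$'$)] There is a chain $C_1\supsetneq\dots\supsetneq C_{k+1}=\emptyset$, where $C_1$ is the set of all columns, and there are mixed rows $\sigma_1,\dots,\sigma_k$ with $\sigma_iD\ge0$ on $C_i$ and $C_{i+1}=\{b\in C_i\mid(\sigma_iN)(b)=0\}$.
\item[(W1$''$)] $\val(D+\eps N)>0$ for all $\eps>0$.
\end{itemize}
Repeated use of (W1) gives (W1$'$), which is an existential formula of polynomial size.

Assume (W1$'$), fix $\eps>0$, and weight the rows by $\sum_i\eta^i\sigma_i$. Let $b\in C_i\setminus C_{i+1}$. In column $b$ of $D+\eps N$, the terms with index below $i$ contribute $0$. So the total is at least $\eta^i\eps(\sigma_iN)(b)-O(\eta^{i+1})$, which is positive for small $\eta$. This gives (W1$''$).

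Assume (W1$''$) and fix $C$. Rows on which $N$ vanishes throughout $C$ contribute $0$ on $C$. So, for each $\eps$, some distribution $\sigma_\eps$ on the other rows has $\sigma_\eps(D+\eps N)>0$ on $C$. Any limit point as $\eps\to0$ witnesses (W1).

By continuity, (W1$''$) implies $\val(D)\ge0$. For $0<\eps\le u$, we have $D+\eps N=\F^{\alpha[u-\eps]}-(u-\eps)$. As $\val(D+\eps N)$ is non-decreasing in $\eps$, (W1$''$) says that $\val(\F^{\alpha[y]})>y$ for all $y\in[0,u)$. Hence $u=v_\alpha$ if and only if (W1) holds and $\val(D)=0$. In particular, (W1) and (W2) together imply $u=v_\alpha$.

Now suppose that $u=v_\alpha>0$, and let $\sigma$ be optimal in $D$. If $(\sigma N)(b)=0$, then $(\sigma D)(b)=0$, so $b$ is a best response. Thus $\sigma$ meets the RM condition if and only if $\sigma N$ is positive in every column. Optimal strategies form a convex set. So no such $\sigma$ exists if and only if, for some $b_0$, no optimal strategy uses a row $a$ with $N(a,b_0)=1$. By strict complementarity, this is equivalent to (W2). \qed

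\subsection{Proof of Theorem~\ref{thm:rm}}\label{app:rm}
Both problems are in $\forall\R$ by Lemma~\ref{lem:wit}.

\emph{A bilinear problem.} Given a matrix $\Sigma$ with entries $\pm1$, it is $\exists\R$-hard to decide whether there are vectors $U_\mu,V_\nu\in\R^3$ with $\Sigma_{\mu\nu}\langle U_\mu,V_\nu\rangle>0$ for all $\mu,\nu$. Indeed, stretchability of uniform pseudoline arrangements reduces to this problem~\cite{BK}, and it is $\exists\R$-complete by Mn\"ev's theorem~\cite{Mnev,Mat}.

Let $\xi_1,\dots,\xi_n$ be the coordinates of the vectors $U_\mu$. Write each coordinate of each $V_\nu$ as a difference of two non-negative unknowns $\tau_j$, and let $J$ index these unknowns. Let $I$ be the set of pairs $(\mu,\nu)$. The question becomes whether there are $\xi\in\R^n$ and $\tau\in\R_{\ge0}^J$ with
\begin{equation}\label{eq:bil}
\sum_{j\in J}\tau_j\,\lambda_{ij}(\xi)<0\qquad\text{for all }i\in I,
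\end{equation}
where each $\lambda_{ij}(\xi)$ is $0$ or $\pm\xi_k$ for some $k$. The columns of $\lambda$ come in opposite pairs.

\emph{The game form.} Add an index $0$ to $I$ and to $J$, with $\lambda_{0j}=\lambda_{i0}=0$. The outcomes are $o_*,o_0,\dots,o_n$. Set $L:=2n+4$. To each pair $(i,j)$ we attach a list of $L$ outcomes.
\begin{itemize}
\item The list of $(0,0)$ contains only $o_*$.
\item In every other list, $o_k$ occurs $2+c$ times, where $c$ is the coefficient of $\xi_k$ in $\lambda_{ij}$ (so $c=0$ for $k=0$). The remaining entries are $o_*$. Such a list contains every outcome.
\end{itemize}
The rows of $\F$ are the pairs $(i,s)$ and its columns are the pairs $(j,t)$, with $s,t\in\mathbb{Z}/L\mathbb{Z}$. The outcome is entry $s+t$ of the list of $(i,j)$. Each row and each column of a block thus runs through the whole list.

Let $\bar D(i,j)$ be the average of $D$ on block $(i,j)$. Suppose that $o_*$ has value $0$ in $D$ and that $o_k$ has value $\xi_k$. With $\zeta:=\xi_0+\dots+\xi_n$, we get
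\begin{equation}\label{eq:avg}
\bar D(0,0)=0,\qquad \bar D(i,j)=\frac{2\zeta+\lambda_{ij}(\xi)}{L}\quad\text{for }(i,j)\ne(0,0).
\end{equation}
We show that $\F$ is not RM if and only if \eqref{eq:bil} has a solution.

\emph{From a solution to a witness.} Choose $\xi_0$ so that $\zeta=0$. Rescale so that all $|\xi_k|\le1/2$ and $\tau$ is a distribution. Take $E:=\{o_*\}$, $u:=1/2$ and $\alpha(o_k):=1/2+\xi_k$.

Let $\sigma_i$ be uniform on block row $i$. By~\eqref{eq:avg}, $\sigma_0D=0$, and $\sigma_0N$ is positive outside block column $0$. This gives (W1) for every $C$ that is not contained in block column $0$. For the other sets $C$, use $\sigma_i$ with any $i\ne0$: on block column $0$, we have $\sigma_iD=0$ and $\sigma_iN>0$.

For (W2), spread $\tau$ uniformly within blocks, and take $b_0$ in block column $0$. Then $D\tau$ vanishes on block row $0$, where $N(\cdot,b_0)=0$. It is negative on all other rows by~\eqref{eq:bil}.

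\emph{From a witness to a solution.} Assume (W1) and (W2). By (W1), some outcome is outside $E$, and some $\sigma$ has $\sigma D\ge0$. Let $\bar\sigma$ and $\bar\tau$ be the marginals of $\sigma$ and $\tau$ on blocks. Averaging within blocks gives $\bar\sigma\bar D\ge0$ and $\bar D\bar\tau\le0$.

Let $b_0$ lie in block column $j_0$. By (W2), $(\bar D\bar\tau)(i)<0$ whenever the list of $(i,j_0)$ contains an outcome outside $E$. This is the case whenever $(i,j_0)\ne(0,0)$. Since $\bar\sigma\bar D\bar\tau\ge0$, it follows that $j_0=0$, that $\bar\sigma$ is concentrated on $i=0$, and that $o_*\in E$.

So $o_*$ has value $0$ in $D$, and~\eqref{eq:avg} applies, with $\xi_k$ the value of $o_k$ in $D$. The inequality $\bar\sigma\bar D\ge0$ in a block column $j\ne0$ gives $\zeta\ge0$. For every $i\ne0$, we obtain
\[
\sum_{j\ne0}\bar\tau_j\,\lambda_{ij}(\xi)=L\,(\bar D\bar\tau)(i)-2\zeta<0 .
\]
This solves~\eqref{eq:bil}. The construction takes polynomial time, so deciding RM is $\forall\R$-hard.

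\emph{Both players.} The transpose of $\F$ is the game form built from the transpose of $\lambda$. That matrix has two opposite rows, so its system~\eqref{eq:bil} has no solution. By the previous step, the transpose of $\F$ is always RM. The same reduction therefore proves hardness of the second problem. \qed

\end{document}
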